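\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\dbar{\overline\partial}

\begin{document}

\title{Terminating TYZ expansions on the Kepler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all radial K\"ahler potentials on the Kepler manifold, or on a spherical
shell in it, whose Tian-Yau-Zelditch expansion has only finitely many terms.
No assumption is made on curvature, completeness, analyticity or the number of
terms. The momentum profile of such a potential is a quadratic polynomial, and
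the distortion function is an explicit polynomial in the parameter up to an
exponentially small error. The classification extends to the Calabi ansatz over
any compact polarized manifold. Finally, for Euclidean volume elements the
expansion is shown to terminate exactly for profiles of degree at most three.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $n\ge2$, $d:=n-1$, and
$$ \HH := \{z\in\CC^{n+1}\setminus\{0\}: z_1^2+\dots+z_{n+1}^2=0\} $$
is the Kepler manifold. Put $t:=\log|z|^2$ and, for an open interval
$I\subset\RR$, let $\Omega:=\{z\in\HH:t\in I\}$; thus $\Omega$ may be $\HH$,
a ball or a shell. A \emph{radial potential} on $\Omega$ is a function
$\Phi=F(t)$ with $F\in C^\infty(I)$, $F'>0$ and $F''>0$. These inequalities say
that $\omega:=\frac i{2\pi}\partial\dbar\Phi$ is a K\"ahler form. As in Hwang
and Singer \cite{HS}, we describe $F$ by its \emph{momentum profile} $\psi$,
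$$ y:=F'(t), \qquad \psi(y):=F''(t). $$
Let $K_s$ be the reproducing kernel of the space of holomorphic functions in
$L^2(\Omega,e^{-s\Phi}\omega^n/n!)$, and let
$$ \epsilon_s(z) := e^{-s\Phi(z)}K_s(z,z) $$
be the Kempf distortion function. We always assume that $K_s\not\equiv0$ for at
least one $s>0$. This can be achieved by shrinking $I$.

For $\Phi=|z|^{2m}$ on $\HH$, Bommier-Hato, Engli\v s and Youssfi
\cite[Theorem~2]{BEY} proved that the Tian-Yau-Zelditch (TYZ) expansion of
$\epsilon_s$ as $s\to+\infty$ breaks off after $n$ terms, with an exponentially
small remainder; the case $m=\frac12$ is due to Gramchev and Loi \cite{GL}.
Engli\v s and Upmeier \cite{EU} later obtained complete expansions for these
potentials, and for a bounded counterpart, on Jordan-Kepler manifolds. These
works treat particular potentials. The purpose of this paper is to decide
exactly which radial potentials have a terminating expansion.

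We begin with the existence of the expansion, which is an application of
Laplace's method.

\begin{theorem}\label{tA}
For any radial potential we have, locally uniformly on $\Omega$,
\begin{equation}\label{eA}
 \epsilon_s \approx \sum_{j=0}^\infty a_j s^{n-j} \qquad\text{as } s\to+\infty,
\end{equation}
where $a_0=1$ and $a_j$ is a universal polynomial in
$y^{-1},\psi^{\pm1},\psi',\dots,\psi^{(2j)}$. If $F$ is real analytic, then on
each compact set the error after $M$ terms is at most $C_0^{M+1}M!\,s^{n-M}$
for large $s$, with $C_0$ independent of $M$.
\end{theorem}

To state the main result, let
\begin{equation}\label{eB}
 \beta(k) := (k+\tfrac d2)\prod_{i=1}^{d-1}(k+i).
\end{equation}

\begin{theorem}\label{tB}
For a radial potential on $\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] At each point of $\Omega$, only finitely many $a_j$ are nonzero.
\item[(ii)] On each compact subset of $\Omega$, $\epsilon_s$ is a polynomial in
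$s$ up to an error $O(e^{-\delta s})$, $\delta>0$.
\item[(iii)] $\psi(y)=Ay^2+By+C$, where either $C=0$, or $n=2$ and $B=\frac12$.
\end{itemize}
When these hold,
\begin{equation}\label{eC}
 \epsilon_s = \sum_{j=0}^{n-1} \frac{\gamma_j}{y^j}\prod_{i=j+1}^n(s-iA)
 + O(e^{-\delta s}),
\end{equation}
with $\gamma_j$ determined by
$\beta(k)=\sum_{j=0}^{d}\gamma_j\prod_{i=j+1}^{d}(k+iB)$.
\end{theorem}

The theorem of \cite{BEY} is the implication (iii)$\implies$(ii) for $A=C=0$,
$B=m$, where $y=m|z|^{2m}$. The potential $-\log(1-|z|^{2m})$ on the unit ball
corresponds to $A=1$, $B=m$, $C=0$. In the exceptional family $n=2$,
$B=\frac12$, the sum in \eqref{eC} is the constant $(s-A)(s-2A)$; for $A=1$ and
$s=3$ its weights are the functions $\phi_v$ of \cite[Theorem~1]{BEY2}.
On the whole Kepler manifold the list is short.

\begin{corollary}\label{tC}
Up to additive constants, the radial potentials on $\HH$ with terminating
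expansion are
$$ c|z|^{2m}, \qquad c\log(1+\lambda|z|^{2m}), $$
and, for $n=2$ only,
$$ c|z|+\kappa\log|z|^2, \qquad c\log(1+\lambda|z|^{2m})+\kappa\log|z|^2
 \quad\text{with } m+\tfrac{2\kappa}c=\tfrac12 . $$
Here $c,m,\lambda,\kappa>0$.
\end{corollary}

Thus for $n\ge3$ the metrics of \cite{BEY} are the only radial ones on $\HH$
that have infinite volume and a terminating expansion.

Our proof uses no symmetry of the base of the cone $\HH$. Let $L$ be a positive
Hermitian line bundle over a compact connected complex manifold $Q$ of dimension
$d$, with curvature form $\omega_Q\in c_1(L)$. Replacing $\HH$ by the complement
of the zero section in $L^*$, we define $t$, $\Omega$, $\Phi$ and $\epsilon_s$
as before; this is the Calabi ansatz. Fix $z_0\in Q$, and let $\beta_k$ be the
value at $z_0$ of the distortion function of $L^k$ with respect to
$\omega_Q^d/d!$. By the theorem of Catlin \cite{Cat} and Zelditch \cite{Zel},
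$\beta_k$ has an asymptotic expansion
$$ \beta(k) = \sum_{p=0}^\infty b_pk^{d-p}, \qquad b_0=1 . $$
For $\HH$, $Q$ is the projective quadric, which is homogeneous of volume $2/d!$,
and $\beta_k=\frac{d!}2\dim H^0(Q,L^k)$ is exactly the polynomial \eqref{eB}.

\begin{theorem}\label{tD}
The expansion \eqref{eA} holds on the fibre of $\Omega$ over $z_0$. It
terminates at each point of this fibre if and only if $\psi(y)=Ay^2+By+C$ and
one of the following holds:
\begin{itemize}
\item[(a)] $A=C=0$, and $\beta(k)\prod_{i=n}^J(k+iB)$ is a polynomial for some
$J\ge n$;
\item[(b)] $A\neq0$, $C=0$, and $(k+nB)\beta(k)$ is a polynomial;
\item[(c)] $C\neq0$, $n=2$, and $\beta(k)=k+B$.
\end{itemize}
\end{theorem}

For $Q=\CC P^{n-1}$ this covers all radial metrics on shells in $\CC^n$. Those
that extend to a smooth metric at the origin have $C=0$ and $B=1$, so they
terminate only if they have constant holomorphic sectional curvature.

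The closest earlier result that we know is by Loi, Mossa and Zuddas \cite{LMZ}.
They classified the metrics with finite expansion among complete ones on curves,
and among complete radial ones of constant scalar curvature on surfaces. Loi,
Salis and Zuddas \cite{LSZ} studied radial metrics with $a_1$ and $a_3$
constant, and Feng \cite{Fe} arrived at polynomial profiles for the Calabi
ansatz with $a_1$ and $a_2$ constant. In these papers a coefficient of low order
is prescribed, which gives a differential equation that can be integrated. Here
we know only that the coefficients vanish from some unspecified index on.
We also recall that the vanishing of $a_j$ for all $j>n$ amounts to the absence
of a logarithmic term in the Szeg\H o kernel \cite{LT,EXX,PS}. For this
condition, rigidity near compact symmetric metrics was proved in
\cite{LT,LPZ,LS}. Our results are not perturbative, but they say nothing about
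metrics outside the Calabi ansatz.

The paper \cite{BEY} also considers the volume elements $|z|^{2\nu}\,dS$, where
$dS$ is the Euclidean surface measure on $\HH$ and $\nu=0$ or $-1$. Our last
theorem settles the same question for them.

\begin{theorem}\label{tE}
Let $\nu\in\RR$ and $\Omega\subset\HH$, and replace $\omega^n/n!$ by
$|z|^{2\nu}\,dS$ in the definition of $K_s$. Then $\epsilon_s$ has an expansion
\eqref{eA}, with other coefficients. It terminates at each point if and only if
$\psi$ is a polynomial of degree at most $3$, and the remainder is then
exponentially small.
\end{theorem}

Section~2 contains the proof of Theorem~\ref{tA} and a recursion for the $a_j$.
In Section~3 we turn termination into a functional equation in two variables,
and in Section~4 we deduce from it that $\psi$ is quadratic. Theorems~\ref{tB}
and~\ref{tD} are proved in Section~5, and Theorem~\ref{tE} in Section~6.

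\section{Reproducing kernels}
We work in the setting of Theorem~\ref{tD}, over the point $z_0$. Functions of
$t$ are also regarded as functions of $y$, so that $\partial_t=\psi\partial_y$.
With $\vartheta$ the angle in the fibre,
$$ \frac{\omega^n}{n!} = w\,dt\,\frac{d\vartheta}{2\pi}\,\frac{\omega_Q^d}{d!},
 \qquad w:=y^d\psi. $$
The $k$-th Fourier component in $\vartheta$ of a holomorphic function on
$\Omega$ is a holomorphic section of $L^k$, and vanishes for $k<0$. Hence, as in
\cite[Theorem~1]{BEY},
\begin{equation}\label{eD}
 \epsilon_s = \sum_{k=0}^\infty \beta_k\frac{e^{kt-sF(t)}}{c(k,s)}, \qquad
 c(k,s):=\int_I e^{k\tau-sF(\tau)}w(\tau)\,d\tau,
\end{equation}
where terms with $c(k,s)=\infty$ are omitted. Until Lemma~\ref{tG}, $w$ may be
any positive smooth function.

Given $t_1,t_2\in I$, we use subscripts $1,2$ for values at these points, and put
$$ r:=t_1-t_2, \qquad q:=F(t_1)-F(t_2), \qquad \theta:=q/r, \qquad
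 \Delta:=y_1-y_2 . $$
For fixed $r$ we have $d\theta=(\Delta/r)\,dt_2$. Thus $(r,\theta)$ are smooth
coordinates near the diagonal, on which $\theta=y$. Define differential
operators $\Lambda_l$ by the Taylor expansion
$$ \Lambda v := \frac{r\,w(t_1)v(t_2)}\Delta
 \approx \sum_{l=0}^\infty r^l(\Lambda_lv)(\theta). $$
In particular, $\Lambda_0v=wv/\psi$.

Call $\varphi(k,s)$ a \emph{symbol} if
$\varphi\approx\sum_{j\ge j_0}\varphi_j(k/s)s^{-j}$ with smooth $\varphi_j$,
uniformly for $k/s$ in compact subsets of $y(I)$. An example is $\beta_k$.
Fix $\chi\in C_c^\infty(y(I))$ and a compact interval $I_1\subset I$ such that
$\operatorname{supp}\chi$ lies in the interior of $y(I_1)$. Let $\tilde c(k,s)$
be the integral in \eqref{eD} taken over $I_1$ only, and let
$$ v_s(t) := \sum_k \chi(k/s)\,\varphi(k,s)\frac{e^{kt-sF(t)}}{\tilde c(k,s)}. $$

\begin{proposition}\label{tF}
The function $v_s$ has an asymptotic expansion in integer powers of $s$, locally
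uniformly in $t$ with all derivatives. On the interior of $\{\chi(y)=1\}$ it is
the unique formal series $v=:\cT_w\varphi$ satisfying
\begin{equation}\label{eE}
 \sum_{l=0}^\infty s^{-l}\partial_\theta^l\Lambda_lv = s\,\varphi(s\theta,s).
\end{equation}
Moreover, $\cT_w(k\varphi)=\cD\,\cT_w\varphi$, where $\cD:=sy+\psi\partial_y$.
\end{proposition}

\begin{proof}
For $x\in y(I)$ let $G(x):=\max_t(xt-F(t))$ and $D(x,t):=G(x)-xt+F(t)$. The
function $D(\cdot,t)$ is nonnegative and vanishes only at $x=y(t)$, where its
second derivative is positive. By Laplace's method,
$s^{1/2}e^{-sG(k/s)}\tilde c(k,s)$ is a symbol with positive leading term near
$\operatorname{supp}\chi$. Hence, up to any prescribed order, $v_s$ is a finite
sum of terms
$$ s^{\frac12-j}\sum_k f_j(k/s)\,e^{-sD(k/s,t)}, \qquad
 f_j\in C^\infty,\quad \operatorname{supp}f_j\subset\operatorname{supp}\chi. $$
The $M$-th derivative in $k$ of the summand is $O(s^{-M/2})$. By Poisson's
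summation formula, we may thus replace the sum by the integral over $k$, with
error $O(s^{-\infty})$. A second use of Laplace's method gives the expansion.
Its coefficients are supported in $\operatorname{supp}\chi$. Each derivative in
$t$ multiplies the errors by $O(s)$ only, so we may differentiate termwise.
The last assertion follows from $\cD e^{kt-sF}=ke^{kt-sF}$.

By the definition of $\tilde c$, we have for all small $r$
$$ \int_{I_1-r} e^{-s(F(t+r)-F(t))}w(t+r)v_s(t)\,dt
 = \sum_k\chi(k/s)\varphi(k,s)e^{-kr}. $$
Take $r=\rho/s$ with $\rho\in\RR$ fixed, and let $v$ be the expansion of $v_s$.
On the left, pass to the variable $\theta$ and integrate by parts. This gives
the expansion
$$ \int e^{-\rho\theta}\sum_l(\rho/s)^l\Lambda_lv\,d\theta
 = \int e^{-\rho\theta}\sum_l s^{-l}\partial_\theta^l\Lambda_lv\,d\theta . $$
By Poisson's formula again, the right-hand side has the expansion
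$s\int e^{-\rho\theta}\chi(\theta)\varphi(s\theta,s)\,d\theta$. A compactly
supported function is determined by its Laplace transform, so \eqref{eE}
follows. Uniqueness holds because $\Lambda_0$ is invertible.
\end{proof}

By \eqref{eE}, the map $\cT_w$ is injective on formal symbols, is linear over
Laurent series in $1/s$, and raises the order in $s$ by one.

\begin{proof}[Proof of Theorem~\ref{tA}]
Let $t$ range over a compact interval, and take $\chi=1$ near its image under
$y$. If $k/s$ stays away from $y(t)$, restrict the integral $c(k,s)$ to
$[t+h,t+2h]$ or $[t-2h,t-h]$, with $h>0$ small. Convexity of $F$ gives
$$ e^{kt-sF(t)}/c(k,s)=O(e^{-h|k-sy(t)|/2}), $$
so these terms contribute $O(e^{-\delta s})$ to \eqref{eD}.

Next let $x=k/s\in\operatorname{supp}\chi$. By assumption, $c(k_0,s_0)<\infty$
for some $k_0,s_0$. Write
$$ k\tau-sF=(k_0\tau-s_0F)+(s-s_0)(x'\tau-F), \qquad
 x'=\tfrac{k-k_0}{s-s_0}=x+O(1/s). $$
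By concavity, $x'\tau-F(\tau)\le G(x')-2\delta$ for $\tau\notin I_1$ and large
$s$. Therefore $c=\tilde c\,(1+O(e^{-\delta s}))$. Altogether,
$\epsilon_s=v_s+O(e^{-\delta s})$ for $\varphi=\beta_k$, after decreasing
$\delta$. This proves \eqref{eA}, and \eqref{eE} becomes the recursion
\begin{equation}\label{eF}
 \sum_{j+l=p}\partial_\theta^l\Lambda_la_j = b_p\theta^{d-p},
 \qquad p=0,1,2,\dots.
\end{equation}
The form of the $a_j$ is established in Lemma~\ref{tG} below.

Now let $F$ and $w$ be real analytic, and let $\beta_k$ be the polynomial
\eqref{eB}. Call a family $f(x,s)$, holomorphic in $x$ on a fixed open set, an
\emph{analytic symbol} if
$|f-\sum_{j<M}f_j(x)s^{-j}|\le C_0^{M+1}M!\,s^{-M}$ for all $M$ and $s\ge s_0$.
We use two standard facts \cite[\S\S1--2]{Sj}. First, products of analytic
symbols are analytic symbols, and so is $1/f$ near a point where $f_0\neq0$.
Second, let $\phi(\tau,x)$ be holomorphic and $f(\tau,x,s)$ an analytic symbol
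near $I_1\times\{x_0\}$. Suppose that $\phi(\cdot,x_0)$ is real on $I_1$, with a
unique minimum, which is interior and nondegenerate, and let $\phi_c(x)$ be the
corresponding critical value. Then
$s^{1/2}e^{s\phi_c(x)}\int_{I_1}e^{-s\phi}f\,d\tau$ is an analytic symbol near
$x_0$.

It follows that $g(k):=\beta(k)e^{kt-sF(t)}/\tilde c(k,s)$ equals
$s^{d+1/2}e^{-sD(x,t)}$ times an analytic symbol, for complex $x=k/s$ near
$x_0=y(t_0)$. Let $\eta>0$ be small and $t$ close to $t_0$. By the residue
theorem, the sum of $g$ over $|x-x_0|\le\eta$ differs from the integral by the
integrals of $g(k)/(e^{\mp2\pi ik}-1)$ over the upper and lower halves of a
square. Here the square has centre $sx_0$ and side $2\eta s$, and its vertical
sides are moved to the nearest half-integers. On it,
$\operatorname{Re}D(x,t)\ge D(\operatorname{Re}x,t)-O(|\operatorname{Im}x|^2)$,
while the reciprocal of the denominator is $O(e^{-2\pi s|\operatorname{Im}x|})$.
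So the difference is exponentially small. The second fact, applied to the
integral of $g$, now gives the asserted bound.
\end{proof}

From now until Section~6, $w=y^d\psi$. The leading term in the next lemma is
known in general, see \cite{LT}; we derive it from \eqref{eF}.

\begin{lemma}\label{tG}
We have $a_0=1$, and for $j\ge1$
$$ a_j=-\frac j{(j+1)!}\psi^{j-1}\psi^{(2j)}
 +\big(\text{a polynomial in } y^{-1},\psi^{\pm1},\psi',\dots,\psi^{(2j-1)}\big). $$
\end{lemma}

\begin{proof}
Give the variables $1/y$ and $1/\psi$ weight $1$, and $\psi^{(i)}/\psi$ weight
$i$. Then $\partial_y$ raises weights by one, and $\partial_t^iy$ is $\psi^i$
times a polynomial of weight $i-1$. Taylor's formula and the implicit function
theorem give $\Lambda_lv=y^d\psi^l\sum_{i\le l}p_{l,i}v^{(i)}$, with $p_{l,i}$ a
polynomial of weight $l-i$. By \eqref{eF} and induction, $a_j/\psi^j$ is a
polynomial of weight $2j$. So $\psi^{(2j)}$ enters only through one monomial
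$\kappa_j\psi^{(2j)}/\psi$.

To find $\kappa_j$ we may discard all monomials containing $1/y$, that is, take
$d=0$ and $\beta=1$. Linearize \eqref{eE} at $\psi=1$ in the direction
$e^{\lambda y}$. The variation of $a_j$ is $\kappa_j\lambda^{2j}e^{\lambda y}$,
that of $\Lambda1$ is
$$ e^{\lambda\theta}\Big(e^{\lambda r/2}
 -\frac{e^{\lambda r/2}-e^{-\lambda r/2}}{\lambda r}\Big), $$
and $\Lambda e^{\lambda y}=e^{\lambda\theta-\lambda r/2}$ for $\psi=1$. With
$x=\lambda^2/s$ we get
\begin{equation}\label{eG}
 e^{x/2}-\frac{e^{x/2}-e^{-x/2}}x+e^{-x/2}\sum_j\kappa_jx^j=0 .
\end{equation}
Hence $\kappa_j=\frac1{(j+1)!}-\frac1{j!}$.
\end{proof}

\section{A functional equation}
In this section and the next, assume that there is an interval on which
\begin{equation}\label{eH}
 a_j\equiv0 \qquad\text{for all } j>J.
\end{equation}
We may take $J\ge n$. By Lemma~\ref{tG}, $a_{J+1}=0$ is an analytic differential
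equation solved for $\psi^{(2J+2)}$. Hence $\psi$ is real analytic there, and we
regard it as a holomorphic function on a disc on which $y\psi\neq0$.

By an \emph{algebraic differential equation} we mean a polynomial relation, with
complex coefficients, among $y$ and finitely many derivatives of the unknown
functions. A \emph{conjugate} of $\psi$ is a holomorphic germ $\tilde\psi$, at a
point where $y\tilde\psi\neq0$, which satisfies every algebraic differential
equation satisfied by $\psi$. Analytic continuations of $\psi$ are examples.

In the variables $y_1,y_2$ we have $r=\int_{y_2}^{y_1}dy/\psi$ and
$q=\int_{y_2}^{y_1}y\,dy/\psi$. Off the diagonal, $(r,q)$ are local coordinates.
Writing $\partial_i=\partial/\partial y_i$, we find
\begin{equation}\label{eI}
 \partial_q=\frac{\psi_1\partial_1+\psi_2\partial_2}\Delta, \qquad
 \partial_r+y_1\partial_q=\psi_1\partial_1, \qquad
 \partial_r+y_2\partial_q=-\psi_2\partial_2 .
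\end{equation}
Define
$$ \cL := \sum_{j=0}^J\partial_q^{J-j}\,\frac{w(y_1)\,a_j(y_2)}\Delta . $$
This is a universal polynomial in $1/\Delta$, $y_i^{\pm1}$, $\psi_i^{\pm1}$ and
the derivatives of $\psi$ at $y_i$, $i=1,2$.

\begin{proposition}\label{tH}
There is a function $H$, holomorphic near the origin of $\CC^2$, such that near
the diagonal
\begin{equation}\label{eJ}
 \cL = r^{-n}q^{d-J}H(r,q).
\end{equation}
The same identity, with the same $H$, holds for every conjugate of $\psi$.
\end{proposition}

\begin{proof}
For fixed $r$ we have $\partial_q=r^{-1}\partial_\theta$. Thus
$$ r^{J+1}\cL=\sum_{j=0}^Jr^j\partial_\theta^{J-j}\Lambda a_j
 =\sum_{p=0}^\infty r^pg_p(\theta), \qquad
 g_p:=\sum_{j\le\min(p,J)}\partial_\theta^{J-j}\Lambda_{p-j}a_j . $$
If $p\le J$, then \eqref{eF} gives
$g_p=\partial_\theta^{J-p}(b_p\theta^{d-p})$, a multiple of $\theta^{d-J}$.
If $p>J$, then \eqref{eF} and \eqref{eH} give
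$\partial_\theta^{p-J}g_p=b_p\theta^{d-p}$. As $d-J<0$, this makes $g_p$ a
multiple of $\theta^{d-J}$ plus a polynomial of degree less than $p-J$.
In both cases
\begin{equation}\label{eK}
 \theta^{J-d}g_p(\theta)=H_p(\theta), \qquad
 H_p \text{ a polynomial of degree at most } p.
\end{equation}
Put $H(r,q):=\sum_pr^pH_p(q/r)$. The series $\sum_pr^pH_p(\theta)$ converges near
some point $(0,\theta_0)$, so $|H_p|\le C_0^{p+1}$ on a disc about $\theta_0$.
By Cauchy's estimates, $H$ converges near the origin as a power series in $r$
and $q-\theta_0r$. This proves \eqref{eJ}. After clearing denominators, each
identity \eqref{eK} is an algebraic differential equation for $\psi$, so it
holds for the conjugates too.
\end{proof}

We shall also evaluate $\cL$ when $\psi_1$ and $\psi_2$ are the values at $y_1$
and $y_2$ of two \emph{different} functions on the same disc. Put
$\sigma:=\psi_1-\psi_2$, and consider a point of the diagonal where
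$\sigma\neq0$. Since $\partial_q\Delta=\sigma/\Delta$, each application of
$\partial_q$ raises the order of the pole by two, and the term $j=0$ dominates:
\begin{equation}\label{eL}
 \cL=(-1)^J(2J-1)!!\;\frac{y_1^d\psi_1\sigma^J}{\Delta^{2J+1}}\,(1+O(\Delta)).
\end{equation}
Likewise, $\partial_q\cL$ has a pole of order exactly $2J+3$.

\section{Momentum profiles}
The following lemma is a standard fact of differential algebra (cf.~\cite{Ritt}).

\begin{lemma}\label{tI}
Let $f=(\psi,f_2,\dots,f_N)$ be a holomorphic solution of a system of ordinary
differential equations solved for the highest derivatives. Assume that the
right-hand sides are rational and regular along $f$, and that $\psi$ is not an
algebraic function of $y$. Then near some point there is a holomorphic family
$f_\varepsilon$ with $f_0=f$ and
$\partial_\varepsilon\psi_\varepsilon|_{\varepsilon=0}\not\equiv0$, whose members
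satisfy every algebraic differential equation satisfied by $f$.
\end{lemma}

\begin{proof}
View $f$ as an integral curve of a rational vector field in the space with
coordinates $y$ and the lower derivatives. Let $W$ be its Zariski closure in the
open set where the field is regular. Then $W$ is irreducible and its ideal is
stable under the field, so integral curves starting in $W$ stay in $W$. By means
of the system, any algebraic differential equation for $f$ reduces to a function
vanishing on $W$. Thus it holds for all these curves.

The functions $y$ and $\psi$ are algebraically independent on $W$. Hence our
curve passes through a smooth point of $W$ at which $dy\wedge d\psi\neq0$. Take
as initial values an arc in $W$ through this point, with $y$ constant and
$d\psi\neq0$.
\end{proof}

\begin{proposition}\label{tJ}
If \eqref{eH} holds, then $\psi$ is a polynomial of degree at most $2$.
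\end{proposition}

\begin{proof}
\emph{Step 1: $\psi$ is algebraic.} Suppose not. Lemma~\ref{tI}, applied to the
equation $a_{J+1}=0$, gives a family $\psi_\varepsilon$ of conjugates with
$\dot\psi\not\equiv0$; a dot denotes $\partial_\varepsilon$ at $\varepsilon=0$.
Choose $\xi$ with $\xi''=-\dot\psi/\psi^2$. Then
$$ \dot r=\xi_1'-\xi_2', \qquad
 \dot q=(y_1\xi_1'-\xi_1)-(y_2\xi_2'-\xi_2). $$
As $H$ does not depend on $\varepsilon$, \eqref{eJ} gives
$\dot\cL=(\dot r\partial_r+\dot q\partial_q)\cL$. By \eqref{eI}, this reads
\begin{equation}\label{eM}
 \dot\cL=V\cL, \qquad
 V:=\xi_1'\psi_1\partial_1+\xi_2'\psi_2\partial_2-(\xi_1-\xi_2)\partial_q .
\end{equation}
The function $H$ no longer appears. For each fixed $y_2$, after clearing
denominators, \eqref{eM} is an algebraic differential equation for $(\psi,\xi)$
as functions of $y_1$.

The pair $(\psi,\xi)$ solves the system formed by $a_{J+1}=0$ and its
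linearization. By Lemma~\ref{tI}, there is a pair $(\tilde\psi,\tilde\xi)$ with
$\tilde\psi\neq\psi$ which satisfies all its algebraic differential equations.
So \eqref{eM} remains true when the subscript $1$ refers to
$(\tilde\psi,\tilde\xi)$ and the subscript $2$ to $(\psi,\xi)$. Now \eqref{eL}
applies, on a disc where $\tilde\psi-\psi$ has no zeros.

The function $\dot\cL$ has a pole of order at most $2J+1$ along $\Delta=0$.
The first two terms of $V\cL$ have poles of order at most $2J+2$, whereas
$\partial_q\cL$ has order $2J+3$. Hence $\tilde\xi=\xi$. By Taylor's formula,
we then have
$$ V=\tfrac12\Delta\,\xi''(\psi_1\partial_1-\psi_2\partial_2)+O(\Delta^2). $$
Using \eqref{eL} and $\dot\psi_i=-\xi''\psi_i^2$, we get on $\Delta=0$
$$ \frac{V\cL}\cL=-(J+\tfrac12)\,\xi''(\psi_1+\psi_2), \qquad
 \frac{\dot\cL}\cL=-\xi''\big(\psi_1+J(\psi_1+\psi_2)\big). $$
Therefore $\xi''\sigma=0$, which contradicts $\dot\psi\not\equiv0$.

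\smallskip
\emph{Step 2: $\psi$ is rational.} Let $S$ be the compact Riemann surface of the
algebraic function $\psi$. Then $\cL$ is a rational function on $S\times S$. Its
polar curves lie in $\{y_1=y_2\}$ or are of the form $\{o\}\times S$ or
$S\times\{o\}$. Also, $dr$ and $dq$ are rational forms on $S\times S$.

Call $o\in S$ \emph{finite} if $dy/\psi$ and $y\,dy/\psi$ are holomorphic at $o$.
Then $r$ and $q$ are holomorphic near $(o,o)$ and vanish on the diagonal. By
Proposition~\ref{tH}, \eqref{eJ} holds near $(o',o')$ for general $o'$ close to
$o$, and hence on a full neighbourhood of $(o,o)$. Neither $r$ nor $q$ vanishes
identically on the two curves $\{o\}\times S$ and $S\times\{o\}$. Thus
\begin{equation}\label{eN}
 \text{for finite $o$, neither $\{o\}\times S$ nor $S\times\{o\}$ is a polar
 curve of $\cL$.}
\end{equation}

Assume that $\psi$ has at least two branches. Fix $y_*\neq0$ at which all the
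branches are holomorphic and have distinct nonzero values. Choose points
$o_1,o_2\in S$ over $y_*$ for which $|1/\psi(o_1)-1/\psi(o_2)|$ is maximal.
Then $(o_1,o_2)$ is the only ordered pair over $y_*$ with this value of
$1/\psi(o_1)-1/\psi(o_2)$. Indeed, if $u_1-u_2=u_1'-u_2'$ realizes the diameter
of a finite set in $\CC$, then $(u_1-u_2')+(u_1'-u_2)=2(u_1-u_2)$ forces
$u_2'=u_2$. Let $\Sigma$ be the component of $\{y_1=y_2\}$ through $(o_1,o_2)$.
By \eqref{eI} and \eqref{eL}, near this point
$$ U_1:=-\frac{\partial_r\cL}{\partial_q\cL}=y_1+O(\Delta), \qquad
 U_2:=\frac{(\partial_q\cL)^J}{\cL^{J+1}}=\Delta\cdot(\text{a unit}). $$
So $U=(U_1,U_2)$ is a local coordinate system at $(o_1,o_2)$. In particular, $U$
is a generically finite rational map from $S\times S$ to $\CC^2$.

Equating the coordinates $(r,\theta)$ defines a biholomorphism $T$ from a
neighbourhood of $(o_1,o_1)$ onto one of $(o_2,o_2)$. It preserves $r$ and $q$.
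By Proposition~\ref{tH} it preserves $\cL$, and hence $U$. The Zariski closure
of its graph is therefore an irreducible surface. Desingularizing it, we obtain
a smooth projective surface $Y$ and two surjective morphisms
$\pi,\pi':Y\to S\times S$, with $\pi\neq\pi'$, under which $dr$, $dq$, $\cL$ and
$U$ have the same pullbacks. We shall show that $\pi=\pi'$.

Let $E\subset Y$ be an irreducible curve with $\pi(E)=\Sigma$. Then $\cL$ has a
pole along $E$. The forms $dr$ and $dq$ are holomorphic near a general point of
$E$, and their restrictions to $E$ satisfy
\begin{equation}\label{eO}
 dr=\Big(\frac1{\psi_1}-\frac1{\psi_2}\Big)dy_1\neq0, \qquad dq=y_1\,dr,
\end{equation}
where $y_i,\psi_i$ are pulled back by $\pi$. Write $\pi'=(\pi'_1,\pi'_2)$.

Suppose that $\pi_1'$ has a constant value $o$ on $E$. Near a general point of
$E$ there are coordinates $(\zeta,\tau)$ such that $E=\{\zeta=0\}$ and $\pi_1'$
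depends on $\zeta$ only. Then $\partial_\tau q=(y\circ\pi_2')\,\partial_\tau r$.
By \eqref{eO}, $y\circ\pi_2'=y_1$ on $E$, so $\pi_2'$ is not constant on $E$.
Hence $\pi_1'^*(dy/\psi)=dr+\pi_2'^*(dy/\psi)$ is holomorphic near a general
point of $E$, and so is $\pi_1'^*(y\,dy/\psi)$. Thus $o$ is finite. But
$\pi'(E)=\{o\}\times S$ is a polar curve of $\cL$, contrary to \eqref{eN}.
In the same way, $\pi_2'$ is not constant on $E$.

It follows that the polar curve $\pi'(E)$ lies in $\{y_1=y_2\}$. So the
formulas for $dr$ and $dq$ in \eqref{eO} also hold for the pullbacks by $\pi'$.
Comparing, we see that $y_1$, $y_2$ and $1/\psi_1-1/\psi_2$ have the same
pullbacks to $E$ under $\pi$ and $\pi'$. Take $R\in E$ with $\pi(R)=(o_1,o_2)$.
By the choice of this pair, $\pi'(R)=(o_1,o_2)$ as well. Since $U$ is a
coordinate system there and $U\circ\pi=U\circ\pi'$, we get $\pi=\pi'$ near $R$,
and hence everywhere. This contradiction shows that $\psi$ is rational.

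\smallskip
\emph{Step 3: $\psi$ has no poles in $\CC$.} Let $y_0$ be a pole of order
$e\ge1$. It is a finite point, so \eqref{eJ} holds near $(y_0,y_0)$. Thus, for
general $x_0$ close to $y_0$, $\cL$ is a holomorphic function of $(r,q)$ near
$(y_1,y_2)=(y_0,x_0)$.

Restrict to the level curve of $r$ through $(y_0,x_0)$, with parameter
$\eta=y_1-y_0$. Write $1/\psi_1=c_0\eta^e+c_1\eta^{e+1}+\cdots$. On this curve
$y_2=x_0+O(\eta^{e+1})$ and $dq=\Delta\,dy_1/\psi_1$. So the increment of $q$ is
$$ \zeta=\frac{c_0(y_0-x_0)}{e+1}\eta^{e+1}
 +\frac{c_0+c_1(y_0-x_0)}{e+2}\eta^{e+2}+O(\eta^{e+3}). $$
With $Z:=\zeta^{1/(e+1)}$, we get $\eta=\alpha_1Z+\alpha_2Z^2+\cdots$, where
$\alpha_1\alpha_2\neq0$. Since $w(y_1)/\Delta=\partial_q(y_1^n)/n$,
$$ n\cL=\sum_{j=0}^J\partial_\zeta^{J-j}\big(a_j(y_2)\,\partial_\zeta y_1^n\big). $$
Let $m_0$ be the order of $y_1^n-y_0^n$ in $Z$. If $y_0\neq0$, then $m_0=1$.
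If $y_0=0$, then $m_0=n$, and both $Z^n$ and $Z^{n+1}$ occur in $y_1^n$.
In either case $y_1^n$ contains a power $Z^m$ with $m\le m_0+1$ and $m$ not
divisible by $e+1$. The term $j=0$ therefore contains $Z^{m-(J+1)(e+1)}$ with a
nonzero coefficient. The other terms are $O(Z^{m_0-J(e+1)})$, which is of higher
order because $e+1\ge2$. So $\cL$ contains a fractional power of $\zeta$,
a contradiction.

\smallskip
\emph{Step 4: the degree.} Let $\psi$ be a polynomial of degree $e\ge3$. Then
$\infty$ is a finite point of $S$. Let $y_1\to\infty$ with $y_2$ general.
By \eqref{eI}, $\partial_q$ turns a leading term of degree $m\neq0$ in $y_1$
into one of degree $m+e-2$. The term $j=0$ dominates, and $\cL$ has degree
$d+e-1+J(e-2)>0$ in $y_1$. This contradicts \eqref{eN}.
\end{proof}

\section{TYZ expansions}
Let now $\psi=Ay^2+By+C$, and put $\Pi_j(s):=\prod_{i=1}^j(s-iA)$. Define
polynomials $P_i(k,s)$, monic of degree $i$ in $k$, by $P_0=1$, $P_1=k+B$ and
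\begin{equation}\label{eP}
 P_{i+1}=(k+(i+1)B)P_i+iC(s-(i+1)A)P_{i-1}.
\end{equation}

\begin{lemma}\label{tK}
The coefficients $a_j$ are polynomials in $1/y$, and
\begin{equation}\label{eQ}
 \sum_{j=0}^\infty a_js^{n-j}=\Pi_n(s)\,\frac\beta{P_d}(\cD)\,1 ,
\end{equation}
where $\beta/P_d$ is expanded in powers of $1/k$.
\end{lemma}

\begin{proof}
First take the density $\psi$ in place of $w$. For quadratic $\psi$,
$$ \partial_q\log\frac{\psi_1}\Delta
 =\frac{\psi_1'}\Delta-\frac{\psi_1-\psi_2}{\Delta^2}=A. $$
So $\Lambda1=g(r)e^{Ar\theta}$ with $g(0)=1$, whence
$\partial_\theta^l\Lambda_l1=A^l$. By \eqref{eE}, $\cT_\psi1=s-A$.

Let $c_i$ be the integral $\tilde c$ for the density $y^i\psi$. Integrating
$\partial_t(e^{kt-sF}y^i\psi)$ over $I_1$ gives
$$ (s-(i+2)A)c_{i+1}=(k+(i+1)B)c_i+iCc_{i-1}, $$
up to boundary terms which are exponentially small relative to $c_0$. Hence
$c_d/c_0=(s-A)P_d/\Pi_n$ as formal symbols, and
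\begin{equation}\label{eR}
 \cT_w\beta=\cT_\psi\Big(\frac{\Pi_n\beta}{(s-A)P_d}\Big).
\end{equation}
The series $\beta/P_d$ consists of monomials $s^lk^{-i}$ with $0\le l\le i/2$,
so it has finitely many terms of each order. The operator
$\cD=sy(1+s^{-1}y^{-1}\psi\partial_y)$ is invertible on formal series in $1/s$.
Thus \eqref{eQ} follows from \eqref{eR} and Proposition~\ref{tF}. Finally,
$y^{-1}\psi\partial_y$ preserves $\RR[1/y]$, so $\cD^{-1}$ preserves the series
with coefficients in this ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tD}]
The expansion was obtained in Section~2. Suppose that it terminates at each
point of the fibre. By Baire's theorem, each subinterval of $I$ contains an
interval on which \eqref{eH} holds for some $J$. By Proposition~\ref{tJ},
$\psi'''$ vanishes on a dense set, hence everywhere. So it remains to decide
which quadratic profiles satisfy \eqref{eH} on an interval. By Lemma~\ref{tK},
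\eqref{eH} then holds on all of $I$.

Let $C=0$. Then $P_j=\prod_{i=1}^j(k+iB)$, and there is a unique formal
expansion $\beta/P_d=\sum_{j\ge0}\gamma_j/P_j$. Since
$(\cD+jB)y^{-j}=(s-jA)y^{1-j}$, formula \eqref{eQ} becomes
\begin{equation}\label{eS}
 \sum_{j=0}^\infty a_js^{n-j}
 =\sum_{j=0}^\infty\frac{\gamma_j}{y^j}\,\frac{\Pi_n(s)}{\Pi_j(s)} .
\end{equation}
The powers $y^{-j}$ are linearly independent. If $A=0$, the series therefore
terminates if and only if $\gamma_j=0$ for large $j$, which is~(a). If $A\neq0$,
then $\Pi_n/\Pi_j$ has a finite expansion exactly for $j\le n$. So the condition
is that $\gamma_j=0$ for $j>n$, which is~(b).

Let $C\neq0$ and assume \eqref{eH}. Now $0$ is a finite point, so by \eqref{eN}
$\cL$ has no pole along $y_2=0$. If $a_j$ is regular at $0$, then so is the
$j$-th term of $\cL$. If $a_j$ has a pole of order $m_j\ge1$, then by \eqref{eI}
the leading part of that term as $y_2\to0$ is a nonzero multiple of
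$$ w(y_1)\,y_1^{-1-(J-j)}\,y_2^{-m_j-(J-j)} . $$
Different $j$ give different powers of $y_1$, so the highest poles cannot
cancel. Thus all $a_j$ are regular at $0$, and hence constant by Lemma~\ref{tK}.

Write $\epsilon(s)=\sum_ja_js^{n-j}$. From \eqref{eR}, $\cT_\psi1=s-A$ and the
injectivity of $\cT_\psi$, we get $\Pi_n(s)\beta(k)=\epsilon(s)P_d(k,s)$.
The coefficients of $k^d$ show that $\epsilon=\Pi_n$, so $P_d=\beta$ does not
depend on $s$. But for $d\ge2$, \eqref{eP} shows that the coefficient of
$k^{d-2}$ in $P_d$ is $\binom d2Cs$ plus a constant. Hence $d=1$ and
$\beta=k+B$, which is~(c). Conversely, in case (c) the right-hand side of
\eqref{eQ} is $\Pi_2(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
The function \eqref{eB} is a polynomial, and equals $k+\frac12$ for $n=2$. So
(i)$\iff$(iii) by Theorem~\ref{tD}. Assume (iii). By \eqref{eS}, or by the last
sentence of the preceding proof, the series \eqref{eA} equals the sum in
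\eqref{eC}. Also, $F$ is real analytic, since $F''=\psi(F')$. Taking
$M=\lfloor s/(eC_0)\rfloor$ in Theorem~\ref{tA} gives \eqref{eC}, and thus~(ii).
The implication (ii)$\implies$(i) follows from the uniqueness of asymptotic
expansions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tC}]
Here $y(t)$ is a positive increasing solution of $\partial_ty=Ay^2+By+C$ on all
of $\RR$. So $\kappa:=y(-\infty)\ge0$ is a zero of $\psi$, and $A\le0$, as
otherwise $y$ would blow up in finite time. Thus $\psi=m(y-\kappa)$ or
$\psi=(y-\kappa)(\kappa+cm-y)/c$, with $c,m>0$. Up to a constant, $F-\kappa t$
is then a positive multiple of $e^{mt}$, or $c\log(1+\lambda e^{mt})$,
respectively. In both cases $C=0$ if and only if $\kappa=0$, while $B=m$ or
$B=m+2\kappa/c$, respectively. Now apply Theorem~\ref{tB}; for all these
potentials $c(k,s)<\infty$ when $k/s\in y(\RR)$ and $s$ is large.
\end{proof}

\section{Euclidean volume elements}
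\begin{proof}[Proof of Theorem~\ref{tE}]
Up to a constant factor, the density is now $w=e^{\kappa t}$ with
$\kappa=n+\nu$. Section~2 gives the expansion, together with the factorial
bounds when $F$ is analytic. Replacing $k$ by $k-\kappa$ in \eqref{eD} shifts the
lattice of summation, which does not affect Proposition~\ref{tF}. Hence
$e^{\kappa t}\epsilon_s\approx\cT_1\tilde\beta$, where
$\tilde\beta(k):=\beta(k-\kappa)$. So we take $w=1$, and let $a_j$ denote the
coefficients of $\cT_1\tilde\beta$.

Assume termination. We go through Lemma~\ref{tG} and Sections 3 and~4. Now
$a_0=y^d\psi$, and $a_j/(y^d\psi^{j+1})$ has weight $2j$. The first term in
\eqref{eG} is absent, so the highest term of $a_j$ is
$y^d\psi^j\psi^{(2j)}/(j+1)!$. Thus $\psi$ again solves an analytic equation,
and Proposition~\ref{tH} holds with the same proof. In \eqref{eL}, the factor
$y_1^d\psi_1$ becomes $y_2^d\psi_2$. In Step~1 this changes $\dot\cL/\cL$ to
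$-\xi''(\psi_2+J(\psi_1+\psi_2))$, and we still get $\xi''\sigma=0$. Step~2 is
unchanged.

In Step~3, each $a_j(y_2)/\Delta$ is a power series in $Z$, and for $j=0$ the
coefficient of $Z$ is nonzero. So $Z^{1-J(e+1)}$ occurs in the term $j=0$ of
$\cL$, while the other terms are of higher order. This excludes poles. In Step~4
with $e\ge4$, the successive degrees $-1+i(e-2)$ are never zero. So $\cL$ has
degree $J(e-2)-1>0$ in $y_1$, contradicting \eqref{eN}. Hence $\deg\psi\le3$
wherever \eqref{eH} holds, and by Baire's theorem $\psi^{(4)}\equiv0$.

Conversely, let first $\psi=\lambda(y-e_1)(y-e_2)(y-e_3)$ with distinct roots.
For each cyclic permutation $(i,j,l)$ of $(1,2,3)$, integration gives
$$ u_i:=\lambda(e_j-e_l)(q-e_ir)
 =\log\frac{(y_1-e_j)(y_2-e_l)}{(y_1-e_l)(y_2-e_j)} . $$
Therefore
$$ (e_j-e_l)\coth\frac{u_i}2
 =\frac{2y_1y_2-(y_1+y_2)(e_j+e_l)+2e_je_l}\Delta . $$
Multiplying by $e_j-e_l$ and summing over the three permutations, we get
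$$ \sum(e_j-e_l)^2\coth\frac{u_i}2=-\frac2\Delta\prod(e_j-e_l). $$
So $1/\Delta$ is the sum of a function of $(r,q)$ homogeneous of degree $-1$ and
one holomorphic at the origin. Since $\Lambda1=r/\Delta$, it follows that
$\Lambda_l1$ is a polynomial of degree less than $l$ for $l\ge1$. Thus
$\partial_\theta^l\Lambda_l1=0$ for $l\ge1$, and by continuity this holds for
every $\psi$ of degree at most~$3$.

As $\Lambda_01=1/\psi$, \eqref{eE} yields $\cT_1(1/\psi(k/s))=s$.
By Proposition~\ref{tF},
$$ \cT_1\tilde\beta=s\,\psi(\cD/s)\,\beta(\cD-\kappa)\,1, $$
which is a Laurent polynomial in $s$. The remainder is exponentially small, as
in the proof of Theorem~\ref{tB}.
\end{proof}

\end{document}
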